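\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathop{\mathbb{E}}\nolimits}
\newcommand{\eps}{\varepsilon}
\newcommand{\ds}{d_{\triangle}}

\title{Dimension-Independent $\eps$-Covers via the Laplace Kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that kernel range spaces have $\eps$-covers whose size depends on neither
the number of points nor the dimension, a theorem of Phillips and Pourmahmood-Aghababa. For a
finite set $X\subset\R^d$ and a kernel $K$, an $\eps$-cover is a set $Q\subset\R^d$ such that each
function $K(p,\cdot)$ is within $\eps$, on average over $X$, of some $K(q,\cdot)$ with $q\in Q$.
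The original proof combines VC-dimension, terminal dimensionality reduction, and an induction on
sample sizes. Ours has two elementary steps. Apart from its tail, every Lipschitz radial kernel is
a Lipschitz function of a Laplace kernel. And the Laplace kernel is an inner product, so its
queries can be covered by rounding a few principal coordinates.

The argument needs fewer hypotheses and removes logarithmic factors from the exponent. An
$L$-Lipschitz kernel with critical radius $r$ has an $\eps$-cover of size $2^{O(L^2r^2/\eps^2)}$,
which can be computed deterministically. For the common kernels we obtain $2^{O(1/\eps^2)}$, and
we add a lower bound showing that this is optimal.
\end{abstract}

\noindent\textbf{Keywords:} $\eps$-Cover, Kernel range space, Laplace kernel, Metric entropy.

\section{Introduction}

A \emph{range space} records which subsets of a data set $X\subset\R^d$ can be selected by a
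family of queries, such as balls or half-spaces. When an error on an $\eps$-fraction of the data
is acceptable, a short list of representative queries, an \emph{$\eps$-cover}, can stand in for
the whole family. Haussler~\cite{Hau95} bounded the length of this list in terms of the
VC-dimension; for balls and half-spaces the bound is exponential in $d$.

In a \emph{kernel range space} $(X,K)$, a query $p\in\R^d$ gives each point $x$ a weight
$K(p,x)\in[0,1]$, for instance $e^{-\|p-x\|^2}$. Two queries are compared by the pseudometric
\[
\ds^{X,K}(p,q)=\frac1{|X|}\sum_{x\in X}|K(p,x)-K(q,x)|,
\]
and $Q\subset\R^d$ is an \emph{$\eps$-cover} of $(X,K)$ if every $p\in\R^d$ has some $q\in Q$ with
$\ds^{X,K}(p,q)\le\eps$.

Phillips and Pourmahmood-Aghababa~\cite{PP} introduced this notion and discovered that the
dimension then drops out. Their main theorem concerns \emph{$(L,r)$-standard} kernels, which are
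radial, $L$-Lipschitz, and smaller than $\eps$ beyond distance $r$. Suppose such a kernel is also
\emph{simply computable}: the inequality $|K(p,x)-K(q,x)|\ge\tau$ can be tested with
$\mathrm{poly}(d)$ arithmetic operations and comparisons and $O(1)$ exponentials. Then they
compute, with constant probability, an $\eps$-cover of size
\begin{equation}\label{eq:old}
(Lr/\eps)^{O(L^2r^2\log(Lr/\eps)/\eps^2)} .
\end{equation}
A companion theorem gives size $(Lr/\eps)^{O(L^2r^2\log(1/\eps)/\eps^2)}$ for positive definite
$L$-Lipschitz kernels with critical radius $r$. For the usual kernels both bounds are
$2^{\tilde O(1/\eps^2)}$. We know of no other proof of \eqref{eq:old}.

\subparagraph*{Our Results.}
We reprove both theorems in a stronger form. For every $(L,r)$-standard kernel, simply computable
or not, we deterministically compute an $\eps$-cover of size $2^{O(L^2r^2/\eps^2)}$
(Theorem~\ref{thm:main}). For positive definite kernels the size is $2^{O(1/\eps^2)}$
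(Theorem~\ref{thm:pd}). The whole proof is in Sections~\ref{sec:laplace} and~\ref{sec:upper}. The
only outside facts it uses are the diagonalization of a symmetric matrix and the characteristic
function of the Cauchy distribution.

\subparagraph*{Overview of Techniques.}
The proof in \cite{PP} shrinks the instance until a grid around the data is small. Sampling
reduces $n=|X|$ to a function of $d$, through a VC-dimension bound for the level sets of
$|K(p,\cdot)-K(q,\cdot)|$. The terminal Johnson--Lindenstrauss theorem~\cite{NN19} reduces $d$ to
a function of $n$. An induction breaks this circular dependence, and a further argument carries
the cover back through the non-invertible embedding.

We keep the point set and change the kernel. If $K(p,x)=\langle\phi(p),\phi(x)\rangle$ for vectors
of norm at most $1$, the problem is linear. The second moment matrix of the vectors $\phi(x)$ has
trace at most $1$, so only its top $O(1/\eps^2)$ eigenvectors matter, and we round the coordinates
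of $\phi(p)$ along them.

The obstacle is that kernels such as the triangle and Epanechnikov kernels are not inner products
in high dimensions. However, the Laplace kernel $e^{-\|p-x\|/\rho}$ is one, and its slope has
magnitude at least $1/(e\rho)$ at every distance in $[0,\rho]$. So an approximate Laplace value
determines the distance approximately, and with it $K(p,x)$, unless the distance is so large that
$K(p,x)$ is negligible. Hence a cover for the Laplace kernel is already a cover for $K$. The corner
of the Laplace kernel at distance $0$ matters here: a Gaussian is flat there, and the triangle
kernel is not a Lipschitz function of it.

\subparagraph*{Implications.}
The construction sees $K$ only through its Lipschitz constant and critical radius, so one cover
serves all kernels that share these parameters. We also record two supplements, on which the main
proof does not depend. A randomized version of the construction has run time linear in $d$
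(Theorem~\ref{thm:time}); whether the exponential dependence on $d$ could be avoided was asked in
\cite{PP}. And every standard kernel needs covers of size $2^{\Omega(1/\eps^2)}$
(Theorem~\ref{thm:lower}). The earlier lower bound, for the Gaussian and Laplace kernels, was
$(1/\eps)^{\Omega(1/\eps^\lambda)}$ for each fixed $\lambda\in(0,1)$~\cite{PP}. This settles the
order of the exponent for all kernels in Table~\ref{tab:kernels}.

\subsection{Connection to the Entropy of Linear Function Classes}

The linear step is classical. Up to the constant in the exponent, Lemma~\ref{lem:round} follows
from Sudakov's minoration (see \cite[Chapter~3]{LT91}). Williamson, Smola and
Sch\"olkopf~\cite{WSS01} bound covering numbers of kernel classes through eigenvalues, and
Zhang~\cite{Zha02} treats linear classes by Maurey's lemma and by mistake bounds. We include a
direct proof by the standard method of truncating and rounding. That the Laplace kernel is
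positive definite in every dimension goes back to Schoenberg~\cite{Sch38}; we verify it with
Fourier features, as used by Rahimi and Recht~\cite{RR07}.

Positive definiteness also appears in \cite{PP}, where it reduces the number of points while the
terminal embedding is still used to reduce the dimension. Our contribution to the upper bound is
the observation, Lemma~\ref{lem:compare}, that the linear case contains the general one.

\section{Preliminaries: Standard and Positive Definite Kernels}

Throughout, $\eps\in(0,1)$, the set $X\subset\R^d$ consists of $n$ points (repetitions are
allowed), and kernels take values in $[0,1]$. We use the terminology of \cite{PP}. A kernel is
\emph{$L$-Lipschitz} if $K(p,x)=g(\|p-x\|)$ for an $L$-Lipschitz function
$g:[0,\infty)\to[0,1]$, normalized to have maximum $1$. Its \emph{critical radius} $r=r(\eps)$ is
the least number beyond which $g<\eps$. By continuity $g\le\eps$ on $[r,\infty)$, and since $g$
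drops from $1$ to $\eps$ within $[0,r]$, we have $Lr\ge1-\eps$. The kernel is
\emph{$(L,r)$-standard} if its critical radii are finite and $r(\eps/2)=O(r(\eps))$. (The
definition in \cite{PP} also bounds $r$ from below, which we do not need.)

A kernel is \emph{positive definite} if $K(p,x)=\langle\phi(p),\phi(x)\rangle$ for some map $\phi$
from $\R^d$ to a real Hilbert space. In that case $\|\phi(p)\|^2=K(p,p)\le1$.

\begin{table}[ht]
\centering\small
\begin{tabular}{llll}
\toprule
\textbf{Kernel} & $g(t)$ & Bound in \cite{PP} & This paper\\
\midrule
Gaussian & $e^{-t^2}$ & $O(\eps^{-2}\log^3(1/\eps))$ & $\Theta(\eps^{-2})$\\
Laplace & $e^{-t}$ & $O(\eps^{-2}\log^4(1/\eps))$ & $\Theta(\eps^{-2})$\\
Triangle & $(1-t)_+$ & $O(\eps^{-2}\log^2(1/\eps))$ & $\Theta(\eps^{-2})$\\
Epanechnikov, quartic, triweight & $(1-t^2)_+^{\,j}$, \ $j=1,2,3$ &
  $O(\eps^{-2}\log^2(1/\eps))$ & $\Theta(\eps^{-2})$\\
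Truncated Gaussian & $(e^{-t^2}-\tau)_+/(1-\tau)$ &
  $O(\eps^{-2}\log^3(1/\eps))$ & $\Theta(\eps^{-2})$\\
\bottomrule
\end{tabular}
\caption{The logarithm of the $\eps$-cover size, in the worst case over $d$ and $X$. Here
$u_+=\max\{u,0\}$, and $\tau\in(0,1)$ is fixed.}
\label{tab:kernels}
\end{table}

\section{Reducing to the Laplace Kernel}\label{sec:laplace}

For $\rho>0$ let $\Lambda_\rho(p,x)=e^{-\|p-x\|/\rho}$. This kernel is $(1/\rho)$-Lipschitz with
critical radius $\rho\ln(1/\eps)$. We first recall why it is an inner product, and then show that
it controls every standard kernel.

\begin{lemma}[Schoenberg~\cite{Sch38}]\label{lem:laplace}
The kernel $\Lambda_\rho$ is positive definite.
\end{lemma}
\begin{proof}
Let $\omega=G/(\rho Z)$, where $G\in\R^d$ and $Z\in\R$ are independent standard Gaussians. A ratio
of two independent standard Gaussians is a Cauchy variable $C$, and $\E\cos(tC)=e^{-|t|}$. Since
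$\langle\omega,p-x\rangle$ is distributed as $C\|p-x\|/\rho$,
\[
\Lambda_\rho(p,x)=\E\cos\langle\omega,p-x\rangle
=\E\big[\cos\langle\omega,p\rangle\cos\langle\omega,x\rangle
+\sin\langle\omega,p\rangle\sin\langle\omega,x\rangle\big].
\]
So we can take $\phi(p)=(\cos\langle\omega,p\rangle,\sin\langle\omega,p\rangle)$, in the Hilbert
space of square-integrable random vectors in $\R^2$.
\end{proof}

\begin{lemma}\label{lem:compare}
Let $K$ be an $(L,r)$-standard kernel, and set $\rho=r(\eps/2)$ and $\gamma=\eps/(2eL\rho)$. Then
every $\gamma$-cover of $(X,\Lambda_\rho)$ is an $\eps$-cover of $(X,K)$.
\end{lemma}
\begin{proof}
We claim that for all $0\le a\le b$,
\begin{equation}\label{eq:compare}
|g(a)-g(b)|\le\eps/2+eL\rho\,\big(e^{-a/\rho}-e^{-b/\rho}\big).
\end{equation}
If $a\ge\rho$, this holds because $g(a),g(b)\in[0,\eps/2]$. Otherwise let $b'=\min\{b,\rho\}$.
Then $|g(b')-g(b)|\le\eps/2$. The derivative of $e^{-t/\rho}$ is at most $-1/(e\rho)$ on
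$[0,\rho]$, so
\[
|g(a)-g(b')|\le L(b'-a)\le eL\rho\,\big(e^{-a/\rho}-e^{-b'/\rho}\big)
\le eL\rho\,\big(e^{-a/\rho}-e^{-b/\rho}\big),
\]
which proves the claim. Applying \eqref{eq:compare} to the two distances $\|p-x\|$ and $\|q-x\|$
and averaging over $x\in X$ gives
$\ds^{X,K}(p,q)\le\eps/2+eL\rho\cdot\ds^{X,\Lambda_\rho}(p,q)$. This is at most $\eps$ whenever
$\ds^{X,\Lambda_\rho}(p,q)\le\gamma$.
\end{proof}

\section{An Upper Bound on $\eps$-Cover Size by Rounding}\label{sec:upper}

It remains to handle positive definite kernels. We give each query a short integer label, in such
a way that queries with the same label are close.

\begin{lemma}\label{lem:round}
Let $K$ be positive definite and $m=\lceil5/\eps^2\rceil$. Then $\R^d$ can be partitioned into at
most $12^m$ classes so that $\ds^{X,K}(p,q)\le\eps$ for all $p,q$ in the same class.
\end{lemma}
\begin{proof}
On the span $W$ of $\phi(X)$, diagonalize the quadratic form
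$v\mapsto\frac1n\sum_{x\in X}\langle v,\phi(x)\rangle^2$. Let $u_1,u_2,\ldots$ be orthonormal
eigenvectors with eigenvalues $\lambda_1\ge\lambda_2\ge\cdots\ge0$, and put $u_j=0$ and
$\lambda_j=0$ for $j>\dim W$. The trace is $\sum_j\lambda_j=\frac1n\sum_x\|\phi(x)\|^2\le1$, so
$\lambda_j\le1/j$. The coordinates $a_j(p)=\langle\phi(p),u_j\rangle$ satisfy
$\sum_ja_j(p)^2\le1$. By Cauchy--Schwarz, and since only the projection of $\phi(p)-\phi(q)$ onto
$W$ contributes,
\begin{equation}\label{eq:spectral}
\ds^{X,K}(p,q)^2\le\frac1n\sum_{x\in X}\langle\phi(p)-\phi(q),\phi(x)\rangle^2
=\sum_j\lambda_j\big(a_j(p)-a_j(q)\big)^2 .
\end{equation}
Classify the queries by the label
\[
z(p)=\big(\lfloor\sqrt m\,a_1(p)\rfloor,\ldots,\lfloor\sqrt m\,a_m(p)\rfloor\big)\in\Z^m .
\]
If $z(p)=z(q)$, the terms of \eqref{eq:spectral} with $j\le m$ add up to at most
$\frac1m\sum_j\lambda_j\le\frac1m$. Those with $j>m$ add up to at most
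$\frac1m\|\phi(p)-\phi(q)\|^2\le\frac4m$. Hence $\ds^{X,K}(p,q)^2\le5/m\le\eps^2$.

Every label has $\|z(p)\|_1\le m+\sqrt m\sum_{j\le m}|a_j(p)|\le2m$, again by Cauchy--Schwarz.
Since $\sum_{i\in\Z}2^{-|i|}=3$, the number of labels is at most
$\sum_{z\in\Z^m}2^{2m-\|z\|_1}=4^m3^m$.
\end{proof}

One query from each class forms an $\eps$-cover, so the three lemmas already prove that small
covers exist. To compute one without access to $\phi$, we greedily thin out the naive cover of
\cite{PP}, which consists of a grid near the data and one faraway point.

\begin{theorem}\label{thm:pd}
Let $K$ be a positive definite $L$-Lipschitz kernel with finite critical radius $r$. Then we can
deterministically compute an $\eps$-cover of $(X,K)$ of size at most
$12^{\lceil20/\eps^2\rceil}$.
\end{theorem}
\begin{proof}
Let $P$ be the finite set of points of the grid $\frac{\eps}{L\sqrt d}\Z^d$ that lie within
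Euclidean distance $r+\frac{\eps}{2L}$ of $X$. Start with $Q=\{q_\infty\}$, where $q_\infty$ is
farther than $r$ from all of $X$. Scan $P$, and add a point to $Q$ whenever its
$\ds^{X,K}$-distance to every current member exceeds $\eps/2$. No two points of $Q$ share a class
of Lemma~\ref{lem:round} applied with $\eps/2$, which gives the size bound.

If a query $p$ is farther than $r$ from all of $X$, then $K(p,x)$ and $K(q_\infty,x)$ lie in
$[0,\eps]$ for all $x\in X$, so $\ds^{X,K}(p,q_\infty)\le\eps$. Otherwise a nearest grid point
$p'$ has $\|p-p'\|\le\frac{\eps}{2L}$. Thus $p'\in P$ and $\ds^{X,K}(p,p')\le\eps/2$, and the scan
leaves some $q\in Q$ with $\ds^{X,K}(p',q)\le\eps/2$.
\end{proof}

The main theorem follows at once.

\begin{theorem}\label{thm:main}
Let $X\subset\R^d$ be finite and let $K$ be an $(L,r)$-standard kernel. Then we can
deterministically compute an $\eps$-cover of $(X,K)$ of size $2^{O(L^2r^2/\eps^2)}$.
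\end{theorem}
\begin{proof}
Let $\rho=r(\eps/2)=O(r)$ and $\gamma=\eps/(2eL\rho)$; note that $\gamma<1/e$, as $L\rho\ge1/2$.
By Lemma~\ref{lem:laplace} and Theorem~\ref{thm:pd} we can compute a $\gamma$-cover of
$(X,\Lambda_\rho)$ of size at most $12^{\lceil20/\gamma^2\rceil}=2^{O(L^2r^2/\eps^2)}$. By
Lemma~\ref{lem:compare} it is an $\eps$-cover of $(X,K)$.
\end{proof}

The Gaussian and Laplace kernels are positive definite (for the former, take $\omega=\sqrt2\,G$ in
the proof of Lemma~\ref{lem:laplace}). The other kernels in Table~\ref{tab:kernels} have bounded
support, so $Lr=O(1)$. Theorems~\ref{thm:pd} and~\ref{thm:main} therefore give the following.

\begin{corollary}\label{cor:table}
For every kernel in Table~\ref{tab:kernels} and every finite $X\subset\R^d$, the range space
$(X,K)$ has an $\eps$-cover of size $2^{O(1/\eps^2)}$.
\end{corollary}

\subparagraph*{Algorithm and run time.}
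Like the algorithm of \cite{PP}, the scan above visits a $d$-dimensional grid. This can be avoided
by running it on a random sample of $X$, inside the span of the sample and one more direction. The
details are in Appendix~\ref{app:time}. We count operations on real numbers, including floors,
square roots and exponentials, and assume that a random point of $X$ can be read in $O(d)$ time.

\begin{theorem}\label{thm:time}
Let $K$ be an $(L,r)$-standard kernel and $\eps\le1/3$. In time
$d\cdot(Lr/\eps)^{O(L^2r^2/\eps^2)}$ we can compute a set of size $2^{O(L^2r^2/\eps^2)}$ that is
an $\eps$-cover of $(X,K)$ with probability at least $0.9$.
\end{theorem}

\section{A Lower Bound on $\eps$-Cover Size for Standard Kernels}

Finally we show that Corollary~\ref{cor:table} is tight. As in the lower bound of \cite{PP} for
half-spaces, we place the data at the vertices of a simplex and count Hamming balls. Our queries
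are the vertices of a small cube.

\begin{theorem}\label{thm:lower}
Fix the function $g$ of a standard kernel $K$. For all sufficiently small $\eps$ there are
$d=\Theta(1/\eps^2)$ and a set $X$ of $d$ points in $\R^d$ such that every $\eps$-cover of $(X,K)$
has size $2^{\Omega(1/\eps^2)}$. The constants depend only on $g$.
\end{theorem}
\begin{proof}
Since $g$ is Lipschitz and not constant, it has a nonzero derivative at some $t>0$. Let
$h(u)=g(t\sqrt{1-u})$ and $c=|h'(0)|>0$, so that $|h(u)-h(-u)|\ge cu$ for all small $u>0$. Set
$d=\lfloor(c/(9\eps))^2\rfloor$, and let $X$ consist of the points $x_i=te_i/\sqrt2$, where
$e_1,\ldots,e_d$ is the standard basis. For $b\in\{-1,1\}^d$, the query $p_b=tb/\sqrt{2d}$ has
\[
\|p_b-x_i\|^2=t^2\big(1-b_i/\sqrt d\big),\qquad\text{so}\qquad K(p_b,x_i)=h\big(b_i/\sqrt d\big).
\]
If $b$ and $b'$ differ in at least $d/4$ places, then
$\ds^{X,K}(p_b,p_{b'})\ge c/(4\sqrt d)>2\eps$. Hence the vectors $b$ whose queries are within
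$\eps$ of a given point lie in a Hamming ball of radius $d/4$. By Hoeffding's inequality such a
ball holds at most an $e^{-d/8}$ fraction of $\{-1,1\}^d$, so an $\eps$-cover has at least
$e^{d/8}$ points.
\end{proof}

\appendix

\section{Constructing $\eps$-Covers in Time Linear in the Dimension}\label{app:time}

The sampling step below is the Rademacher argument that \cite{PP} uses for positive definite
kernels, and credits to an anonymous reviewer. Storing the distance to a subspace in one extra
coordinate is a familiar device from clustering coresets; see Sohler and Woodruff~\cite{SW18}.

We use two textbook inequalities \cite[Lemmas~26.2 and~26.9]{SB14}. Let $\mathcal F$ be a
uniformly bounded class of functions on $X$, let $y,y_1,\ldots,y_s$ be uniform points of $X$, and
let $\sigma_1,\ldots,\sigma_s$ be uniform signs, all independent. Write
$\mathfrak R(\mathcal F)=\E\sup_{f\in\mathcal F}\frac1s\sum_i\sigma_if(y_i)$. Symmetrization and
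contraction state, respectively, that
\[
\E\sup_{f\in\mathcal F}\Big(\E_y f(y)-\frac1s\sum_if(y_i)\Big)\le2\,\mathfrak R(\mathcal F)
\qquad\text{and}\qquad
\mathfrak R\big(\{|f|:f\in\mathcal F\}\big)\le\mathfrak R(\mathcal F).
\]

\begin{proof}[Proof of Theorem~\ref{thm:time}]
Take $\rho$ and $\gamma$ as in Lemma~\ref{lem:compare}, write $\Lambda=\Lambda_\rho$, and let
$\phi$ be the map from Lemma~\ref{lem:laplace}. It suffices to find a $\gamma$-cover of
$(X,\Lambda)$.

\textbf{Sampling.} Draw $S=\{y_1,\ldots,y_s\}$ with $s=\lceil6400/\gamma^2\rceil$. The two
inequalities give
\[
\E\sup_{p,q}\big(\ds^{X,\Lambda}(p,q)-\ds^{S,\Lambda}(p,q)\big)
\le\frac2s\,\E\sup_{p,q}\Big\langle\phi(p)-\phi(q),\sum_i\sigma_i\phi(y_i)\Big\rangle
\le\frac4s\,\E\Big\|\sum_i\sigma_i\phi(y_i)\Big\|\le\frac4{\sqrt s},
\]
where the last step uses $\E\|\sum_i\sigma_i\phi(y_i)\|^2=s$. The supremum on the left is
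nonnegative (take $p=q$). By Markov's inequality it is at most $40/\sqrt s\le\gamma/2$ with
probability at least $0.9$. In that event every $(\gamma/2)$-cover of $(S,\Lambda)$ is a
$\gamma$-cover of $(X,\Lambda)$.

\textbf{Restricting the queries.} By Gram--Schmidt, find in $O(ds^2)$ time an orthonormal basis of
a subspace $V\supseteq S$ of dimension $D=\min\{d,s+1\}$. If $V\ne\R^d$, it contains a unit vector
$w$ orthogonal to $S$. Write a query as $p=p_0+p_1$ with $p_0\in\operatorname{span}S$ and
$p_1\perp S$. Then $p_0+\|p_1\|w\in V$ has the same distance as $p$ to every point of $S$. So it is
enough to cover the queries in $V$.

\textbf{Scanning.} Apply Theorem~\ref{thm:pd} to $(S,\Lambda)$ inside $V\cong\R^D$, with error
$\gamma/2$. The output has $2^{O(1/\gamma^2)}$ points. The scanned points lie in $s$ cubes, each
with $O(\sqrt D\ln(2/\gamma)/\gamma)$ grid points per side, so they can be listed in time
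$(1/\gamma)^{O(1/\gamma^2)}$. Comparing one of them with a member of $Q$ takes $O(sD)$ time, and
writing an output point in the coordinates of $\R^d$ takes $O(dD)$ time. The total is
$d\cdot(1/\gamma)^{O(1/\gamma^2)}$. This is the stated bound, since $1/\gamma=O(Lr/\eps)$ and
$Lr/\eps\ge2$.
\end{proof}

\end{document}
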